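\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Cdet}{\cC_{\mathrm{det}}}
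\newcommand{\Cst}{\cC_{\mathrm{stoch}}}
\newcommand{\Pmax}{P_e^{\max}}
\newcommand{\era}{\mathsf{e}}

\title{Byzantine Multiple Access with Symmetrizable Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-user multiple access channel in which an unknown set of users, taken from a given adversary structure, may be adversarial. Its deterministic coding capacity region is known when no user is symmetrizable. For the other channels, Sangwan, Bakshi, Dey and Prabhakaran raised the conjecture that it equals the randomized coding region with the rates of the symmetrizable users set to zero.

We give a single-letter characterization of the region for every channel, and we show that the conjecture is false, already for three users with binary inputs. A symmetrizable user has to send a sequence that the adversary knows. This can lower the rates of other users and can make them symmetrizable in turn. We also show that the conjectured region is correct when the encoders have private randomness. Any unbounded number of random bits is enough for this, while a bounded number does not help. The results hold in a model where some attacks must be corrected and others need only be detected, so they cover authenticated communication as well.
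\end{abstract}

\section{Introduction}

Consider $k$ users who send messages to one receiver over a memoryless multiple access channel (MAC). An adversary may take over some of the users. The receiver does not know which, and has to recover the messages of the others. Sangwan, Bakshi, Dey and Prabhakaran~\cite{SBDP19} studied this Byzantine MAC for three users, at most one of them adversarial. They found the capacity region for randomized codes, in which each user shares a key with the receiver. For deterministic codes under average error, they proved that a symmetrizable user has rate zero, and that the whole randomized region is achievable if no user is symmetrizable~\cite[Theorem~I.3]{SBDP19}. They later extended this dichotomy to $k$ users and general adversary structures~\cite{SBDP24}, and the recent survey~\cite[Theorem~1]{CDS26} reports it in that form.

Both~\cite{SBDP19} and~\cite{SBDP24} leave open the channels in which only some users are symmetrizable. For these, \cite[Remark~I.1]{SBDP19} raises the conjecture that the capacity region is the randomized region with the rates of the symmetrizable users set to zero. Here we find the capacity region of every channel. It is not always the conjectured one.

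The same gap arose for the two-user arbitrarily varying MAC (AV-MAC), where the adversary is an outside jammer. Using Ahlswede's elimination technique~\cite{Ahlswede78}, Jahn~\cite{Jahn81} determined the capacity region whenever its interior is non-empty. Gubner~\cite{Gubner90} and Ahlswede and Cai~\cite{AC99} showed that this happens exactly when three symmetrizability conditions all fail. Wiese and Boche~\cite[Remark~9]{WB13} pointed out that the case in which exactly one user has zero capacity remained open. Pereg and Steinberg settled it under the assumption that the zero-rate user has $\epsilon n$ private random bits at blocklength $n$~\cite[Remark~1]{PS19}. Their theorem motivated the conjecture, and it is the closest precedent for our result on stochastic encoders. The deterministic codes of~\cite{SBDP19,SBDP24} have no such bits, and this turns out to matter.

Another line of work asks only that attacks be detected. Kosut and Kliewer~\cite{KK18} found the capacity of such authenticated communication over a point-to-point channel, and \cite[Part~II]{SBDP19} found it for the two-user Byzantine MAC. Beemer et al.~\cite{BGKKY20} studied authentication with partial correction over the AV-MAC. We treat correction and detection together by using two nested adversary structures, an idea familiar from two-threshold protocols in cryptography~\cite{FHHW03}.

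The reason the conjecture fails is simple. With a deterministic encoder, the message is a user's only source of unpredictability. A symmetrizable user can have only one message, so the adversary knows its input at every instant. We call such a user \emph{frozen}. An adversary who knows the inputs of the frozen users can jam more effectively, and may be able to symmetrize a user that was safe before. That user is then frozen too, and the process repeats. We prove that it accounts for all of the loss. Our contributions are:
\begin{enumerate}
\item the deterministic coding capacity region for every channel, number of users and adversary structure (Theorem~\ref{thm:main}), with counterexamples to the conjecture (Examples~\ref{ex:binary} and~\ref{ex:cascade});
\item a proof that the conjectured region is the capacity region for stochastic encoders (Corollary~\ref{cor:two}), and that private randomness helps exactly when its amount is unbounded (Theorem~\ref{thm:seeds});
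\item the same results when some attacks need only be detected, which extends the finite-alphabet capacity theorems of both parts of~\cite{SBDP19} at once.
\end{enumerate}

\section{Problem Setup and Main Results}

\subsection{System model}

We write $[k]=\{1,\ldots,k\}$, $Q^c=[k]\setminus Q$ and $x_Q=(x_j)_{j\in Q}\in\cX_Q$. Sequences are set in boldface, $\Delta(\cX)$ is the set of distributions on $\cX$, and logarithms are to base $2$. The channel $W(y|x_1,\ldots,x_k)$ is memoryless and has finite alphabets $\cX_1,\ldots,\cX_k,\cY$. For $s\in\cX_Q$, we write $W(y|s,x_{Q^c})$ for its law when the users in $Q$ send $s$ and the others send $x_{Q^c}$. Two adversary structures $\cA\subseteq\cB\subseteq 2^{[k]}$ are given, with $\emptyset\in\cA$. Attacks by a set in $\cA$ must be corrected, and attacks by a set in $\cB$ must not cause undetected errors.

\begin{defn}[Code]
An $(N_1,\ldots,N_k,n)$ \emph{code} has, for each $j\in[k]$,
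\begin{enumerate}[label=(\roman*)]
\item a message set $[N_j]$ and a finite random variable $Z_j$, the \emph{seed}, known to user $j$ alone,
\item an encoder that maps a message $m_j$ to $f_j(m_j,Z_j)\in\cX_j^n$, and
\item a decoder $\phi_j:\cY^n\to[N_j]\cup\{\bot\}$.
\end{enumerate}
The seeds are independent. An encoder is \emph{deterministic} if it ignores its seed. For $D\subseteq[k]$, a \emph{$D$-code} is a code in which the users in $D$ have deterministic encoders.
\end{defn}

Let the messages $M_j$ be uniform and independent of each other and of the seeds. Suppose that the users in $Q\in\cB$ send $\bx_Q$ and the others follow the code. An \emph{error} occurs if, for some $j\notin Q$,
\[
\phi_j(\bY)\neq M_j\quad\text{when }Q\in\cA,\qquad\qquad
\phi_j(\bY)\notin\{M_j,\bot\}\quad\text{when }Q\in\cB\setminus\cA .
\]
The average error $P_e$ is the largest probability of an error over all $Q\in\cB$ and $\bx_Q$. By averaging, it also bounds the error under any random attack that is independent of the honest users' messages and seeds. The maximal error $\Pmax$ is defined by also conditioning on the messages and maximizing over them.

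A tuple $R=(R_1,\ldots,R_k)$ is \emph{achievable} if there are $D$-codes with $N_j=\lfloor 2^{nR_j}\rfloor$ and $P_e\to0$ as $n\to\infty$. The capacity region $\cC_D$ is the closure of the set of achievable tuples. The two main cases are $\Cdet=\cC_{[k]}$ for deterministic codes and $\Cst=\cC_\emptyset$ for stochastic encoders.

Reliable communication, as in~\cite{SBDP24}, is the case $\cB=\cA$. The model of~\cite[Part~I]{SBDP19} has $k=3$ and $\cA=\cB=\{\emptyset,\{1\},\{2\},\{3\}\}$. The model of~\cite[Part~II]{SBDP19} has $k=2$, $\cA=\{\emptyset\}$ and $\cB=\{\emptyset,\{1\},\{2\}\}$. There the decoder aborts for both users together, which makes no difference when $\cA=\{\emptyset\}$.

\subsection{Capacity region}

\begin{defn}[$P$-symmetrizability]\label{def:sym}
Let $P\subseteq[k]$ and $i\notin P$. User $i$ is \emph{$P$-symmetrizable} if there are sets $Q\in\cA$, $Q'\in\cB$ and $T$ with $i\in T\subseteq(Q\cup Q'\cup P)^c$, and conditional distributions $q$ on $\cX_Q$ and $q'$ on $\cX_{Q'}$, such that
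\begin{equation}\label{eq:sym}
\sum_{s\in\cX_Q}q(s|\tx_T,x_{Q\cup P})\,W(y|s,x_{Q^c})
=\sum_{s'\in\cX_{Q'}}q'(s'|x_T,x_{Q'\cup P})\,W(y|s',\tx_{(Q')^c})
\end{equation}
for all $y\in\cY$ and all $x,\tx\in\cX_{[k]}$ that agree outside $T$. \emph{Symmetrizable} means $\emptyset$-symmetrizable.
\end{defn}

For $P=\emptyset$ and $\cB=\cA$ this is the notion of~\cite{SBDP19,SBDP24}. (An empty $Q$ or $Q'$ can be enlarged by a user outside $T$ who behaves honestly. When $Q=Q'$, one may take $q=q'$ by averaging \eqref{eq:sym} with its mirror image.) The new feature is that both attacks may depend on $x_P$. Testing the condition amounts to finitely many linear programs.

\begin{defn}[Frozen and active users]\label{def:freeze}
Given $D\subseteq[k]$, let $P_0=\emptyset$ and
\[
P_{r+1}=P_r\cup\{i\in D\setminus P_r:\ i\text{ is $P_r$-symmetrizable}\}.
\]
This sequence is constant from $r=k$ on. Its final value $P_D$ is the set of \emph{frozen} users. The set of \emph{active} users is $S_D=\{i\notin P_D:\ i\text{ is not $P_D$-symmetrizable}\}$. Thus $P_D\subseteq D\subseteq P_D\cup S_D$.
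\end{defn}

For disjoint $P,S\subseteq[k]$, let $\cR(P,S)$ be the set of $R\in[0,\infty)^k$ with $R_j=0$ for $j\notin S$ and with the following property. There is a distribution $p(u)\prod_jp(x_j|u)$, in which $U$ is finite and \emph{$X_j$ is a function of $U$ for each $j\in P$}, such that
\begin{equation}\label{eq:rate}
\sum_{j\in T}R_j\le\min_{q(x_Q|u)}I\big(X_T;Y\,\big|\,X_{(Q\cup T)^c},U\big)
\qquad\text{for all }Q\in\cA,\ \emptyset\ne T\subseteq S\setminus Q .
\end{equation}
The joint law in \eqref{eq:rate} is $p(u)\,q(x_Q|u)\prod_{j\notin Q}p(x_j|u)\,W(y|x_{[k]})$. For $\cB=\cA$, the region $\cR(\emptyset,[k])$ is the randomized coding capacity region~\cite{SBDP19,SBDP24}; our proofs do not use this fact.

\begin{thm}\label{thm:main}
For every channel, all $\cA\subseteq\cB$ with $\emptyset\in\cA$, and every $D\subseteq[k]$,
\[
\cC_D=\cR(P_D,S_D).
\]
This region contains a point at which all active users have positive rates. Every $D$-code with $P_e<1/4$ has $N_i=1$ for all $i\notin S_D$.
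\end{thm}

The last statement shows that nothing would change if zero-rate users were allowed subexponentially many messages.

\begin{cor}\label{cor:two}
We have $\Cdet=\cR(P,P^c)$ with $P=P_{[k]}$, and
\[
\Cst=\{R\in\cR(\emptyset,[k]):\ R_i=0\text{ for every symmetrizable user }i\}.
\]
\end{cor}
\begin{proof}
If $D=[k]$, then $S_D=P_D^c$. If $D=\emptyset$, then $P_D=\emptyset$ and $S_D$ is the set of non-symmetrizable users. In that case, when $R$ vanishes outside $S_D$, the constraint \eqref{eq:rate} for any $T\subseteq Q^c$ follows from the one for $T\cap S_D$ by the chain rule.
\end{proof}

So the conjectured formula holds for stochastic encoders. The next theorem says how much randomness it takes.

\begin{thm}\label{thm:seeds}
Let $D\subseteq[k]$.
\begin{enumerate}[label=(\alph*)]
\item Let $K(n)\to\infty$, however slowly. The region $\cC_D$ does not shrink if every seed must be uniform on a set of at most $K(n)$ values. For $D=\emptyset$ this is true even if we require $\Pmax\to0$.
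\item The region $\cC_D$ does not grow if the users in $D$ are given seeds whose number of values is bounded in $n$.
\end{enumerate}
\end{thm}

We now show that the conjecture fails for deterministic codes. In both examples, $\cA=\cB$ consists of the sets with at most one element, and $\era$ is an erasure symbol.

\begin{example}\label{ex:binary}
Take three users with binary inputs and $0<\beta\le1$. If $X_2\neq X_3$, then $Y=X_1$. If $X_2=X_3$, then $Y=\era$ with probability $\beta$ and $Y=X_1$ otherwise.

User~2 is symmetrizable: when user~3 sends uniform bits, the law of the output does not depend on $x_2$. The same holds for user~3.

User~1 is not symmetrizable. Suppose that \eqref{eq:sym} holds with $P=\emptyset$ and $1\in T$, and take $\tx_1\ne x_1$. The two sides are supported on $\{x_1,\era\}$ and $\{\tx_1,\era\}$, so both are the point mass at $\era$. Hence $\beta=1$, and on the left side the inputs of users~2 and~3 are equal with probability one. One of these two users, say $j$, is outside $Q$. Flip $x_j$, and also $\tx_j$ if $j\notin T$. This changes neither the arguments of $q$ nor the law of the other user's input, which is a contradiction.

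For $D=[3]$ we get $P_1=\{2,3\}$. If $\beta<1$, user~1 stays active, since no input makes $\era$ certain. If $\beta=1$, user~1 is $P_1$-symmetrizable, since user~2 can copy $x_3$. For constant $U$ and $Q=\{2\}$,
\[
\min_q I(X_1;Y|X_3)=H(X_1)\big(1-\beta\max_x p_{X_3}(x)\big).
\]
The case $Q=\{3\}$ is symmetric, and $Q=\emptyset$ gives a weaker constraint. Therefore
\[
\Cdet=[0,\,1-\beta]\times\{0\}^2,\qquad\qquad \Cst=[0,\,1-\beta/2]\times\{0\}^2 .
\]
The conjecture predicts the second region for deterministic codes. For $\beta=1$ it predicts rate $1/2$ for user~1, whereas $\Cdet=\{0\}$.
\end{example}

\begin{example}\label{ex:cascade}
In this example a single symmetrizable user brings down $k-2$ others, one per round. Let $k\ge3$. Users $1,\ldots,k-1$ send bits $x_j$, and user $k$ sends $k$ bits $(c_1,\ldots,c_k)$. The output is $(Y_1,\ldots,Y_k)$, where
\[
Y_1=x_1+c_1\in\{0,1,2\},\qquad
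Y_j=\begin{cases}x_j&\text{if }c_j\ne x_{j-1},\\ \era&\text{if }c_j=x_{j-1}\end{cases}\quad(1<j<k),\qquad
Y_k=c_k .
\]
User $k$ is not $P$-symmetrizable for any $P$, because $Y_k=c_k$. User~1 is symmetrizable: take $T=\{1\}$ and $Q=Q'=\{k\}$, and let user $k$ set $c_1$ to the competing symbol of user~1 and draw its other bits uniformly.

Let $1<j<k$ and $j,k\notin P$. Then user $j$ is $P$-symmetrizable if and only if $j-1\in P$. Indeed, if $j-1\in P$, user $k$ can set $c_j=x_{j-1}$ and draw its other bits uniformly, after which the law of the output does not depend on $x_j$. If $j-1\notin P$, the argument of Example~\ref{ex:binary} applies to $Y_j$, with the bits $x_{j-1}$ and $c_j$ in place of $x_2$ and $x_3$.

So only user~1 is symmetrizable, and with stochastic encoders users $2,\ldots,k$ all have positive rates. With deterministic codes, $P_r=[r]$ for $r<k$, and only user $k$ has a positive rate.
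\end{example}

\begin{remark}
The two-user AV-MAC is the case $k=3$, $\cA=\cB=\{\emptyset,\{3\}\}$, $N_3=1$. Theorem~\ref{thm:main} thus gives its capacity region for strictly deterministic codes. Example~\ref{ex:binary}, with user~3 as the jammer, shows that the private randomness assumed in~\cite{PS19} cannot be dropped. In the absence of cost constraints, Theorem~\ref{thm:seeds} reduces it from $\epsilon n$ bits to any unbounded number of bits.
\end{remark}

\begin{remark}
For $k=2$, $\cA=\{\emptyset\}$ and $\cB=\{\emptyset,\{1\},\{2\}\}$, a user is symmetrizable exactly when the other user can overwrite it in the sense of~\cite{SBDP19}. Corollary~\ref{cor:two} and Theorem~\ref{thm:seeds}(a) then reduce to~\cite[Theorem~II.1]{SBDP19}. For general $k$, the family $\cB$ affects the region only through $P_D$ and $S_D$. Detecting additional attacks therefore costs no rate as long as these two sets stay the same.
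\end{remark}

\section{Proof Sketches}

This section proves the part of the converse that concerns symmetrizability and describes the codes. The appendices contain the rest of the proofs in full.

\subsection{Converse}

The attack below is the usual symmetrization attack~\cite{CN88,Gubner90,SBDP19}, with the codewords of the frozen users as extra inputs.

\begin{lemma}\label{lem:attack}
Consider a code in which each user in $P$ has a deterministic encoder and a single message. If user $i$ is $P$-symmetrizable and $N_i\ge2$, then $P_e\ge1/4$.
\end{lemma}
\begin{proof}
Let $Q,Q',T,q,q'$ be as in Definition~\ref{def:sym}. For each $j\in[k]$, let $\bX_j$ be the encoding of a uniform message $M_j$. For $j\in T$, let $(\tilde M_j,\tilde\bX_j)$ be an independent copy of $(M_j,\bX_j)$. For $j\notin T$, let $(\tilde M_j,\tilde\bX_j)=(M_j,\bX_j)$. Consider two experiments.
\begin{enumerate}[label=(\roman*)]
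\item The users outside $Q$ send $\bX_{Q^c}$. The users in $Q$ send the result of passing $(\tilde\bX_T,\bX_{Q\cup P})$ through $q$, letter by letter.
\item The users outside $Q'$ send $\tilde\bX_{(Q')^c}$. The users in $Q'$ send the result of passing $(\bX_T,\bX_{Q'\cup P})$ through $q'$, letter by letter.
\end{enumerate}
The sequence $\bX_P$ is constant. So in each experiment the attack is independent of the honest users' messages and seeds. By \eqref{eq:sym}, the triple $(M_i,\tilde M_i,\bY)$ has the same law in both. Under this law, (i) gives $\Pr(\phi_i(\bY)\ne M_i)\le P_e$, and (ii) gives $\Pr(\phi_i(\bY)\notin\{\tilde M_i,\bot\})\le P_e$. If neither event occurs, then $M_i=\tilde M_i$. Hence $2P_e\ge1-1/N_i\ge1/2$.
\end{proof}

Now take a $D$-code with $P_e<1/4$. By Lemma~\ref{lem:attack} and induction on $r$, every user in $P_r$ has a single message. One more application, with $P=P_D$, gives $N_i=1$ for all $i\notin S_D$. This is the last statement of Theorem~\ref{thm:main}. Appendix~\ref{app:conv} derives the rate bounds.

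\subsection{Achievability}\label{sec:ach}

We first let all users outside $P=P_D$ use seeds. The code has a long phase, after which the receiver holds a list of polynomially many candidates for each message. A short phase follows, in which each active user sends a hash of its message. Resolving a list with a hash is an idea of Langberg~\cite{Langberg04}, and a long phase followed by short tags is also the architecture of~\cite[Part~II]{SBDP19}. The seeds of the inactive users are never decoded; the receiver tries all their values.

The main step is to let an active user $i$ send one bit. The positivity proofs of~\cite{AC99,SBDP24} do not apply as stated, since other users may be symmetrizable or frozen. We give a direct construction of fixed length. It uses the long code of Bellare, Goldreich and Sudan~\cite{BGS98}, with the low-degree influences that Khot et al.~\cite{KKMO07} used to decode that code.

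Fix $P$ and a user $i\notin P$ that is not $P$-symmetrizable. Let $L$ and $\tau$ be positive integers, with $L$ even. A user $j\notin P$ has \emph{labels} $a\in[L]$, and a user $j\in P$ has the single label $1$. Let $\Lambda$ be the set of pairs (user, label), and let $\Omega$ be the set of all arrays $\omega=(\omega_{j,a})_{(j,a)\in\Lambda}$ with $\omega_{j,a}\in\cX_j$.

\begin{defn}[One-bit encoders]\label{def:enc}
The channel uses are indexed by $\Omega\times[\tau]$. To send the bit $b$, user $i$ draws a label $a_i$ uniformly among those of parity $b$. Every other user $j$ draws $a_j$ uniformly among all its labels. At time $(\omega,t)$, user $j$ sends $\omega_{j,a_j}$.
\end{defn}

Give $\Omega$ the uniform distribution. For $g:\Omega\to\mathbb{R}^d$, let $\|g\|^2=\E|g(\omega)|^2$, where $|\cdot|$ is the Euclidean norm. We use the orthogonal decomposition $g=\sum_{A\subseteq\Lambda}g^A$~\cite[Section~8.3]{ODonnell14}. To obtain it, choose for each coordinate an orthonormal basis that contains the constant function, and expand $g$ in products of basis functions. Then $g^A$ collects the products whose non-constant factors are exactly those in $A$. The $g^A$ are orthogonal, and $\E[g|\omega_J]=\sum_{A\subseteq J}g^A$ for every $J\subseteq\Lambda$. The \emph{influence} of $\lambda\in\Lambda$ is
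\[
\Inf_\lambda(g)=\sum_{A\ni\lambda,\ |A|\le2k}\|g^A\|^2 .
\]
If the values of $g$ are probability vectors, then $\|g\|\le1$, and so
\begin{equation}\label{eq:total}
\sum_{\lambda\in\Lambda}\Inf_\lambda(g)\le2k .
\end{equation}

\begin{defn}[One-bit decoder]\label{def:dec}
Given the output $\by$, let $\hat V(\omega)\in\Delta(\cY)$ be the empirical distribution of the $\tau$ outputs at the times $(\omega,t)$. An \emph{explanation} $e=(Q,a,g)$ consists of a set $Q\in\cB$ with $i\notin Q$, labels $a=(a_j)_{j\notin Q}$, and a map $g:\Omega\to\Delta(\cX_Q)$. Put
\[
V_e(\omega)=\sum_{s\in\cX_Q}g(s|\omega)\,W\big(\cdot\,\big|\,s,(\omega_{j,a_j})_{j\notin Q}\big).
\]
For a parameter $\delta>0$, the explanation is \emph{admissible} if
\[
\textbf{(a)}\quad\|\hat V-V_e\|\le\delta\qquad\text{and}\qquad
\textbf{(b)}\quad\sum_{j\notin Q\cup P}\Inf_{(j,a_j)}(g)\le\delta^2 .
\]
If some admissible explanation has $Q\in\cA$, the decoder picks one such explanation and outputs the parity of $a_i$. Otherwise it outputs $\bot$.
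\end{defn}

Condition (b) plays the role of the independence test in the decoder of Csisz\'ar and Narayan~\cite{CN88}. By \eqref{eq:total}, an attack can have a large influence at only a few labels, so the true labels are likely to pass. Condition (b) places no restriction on the frozen users, which matches the dependence on $x_P$ in \eqref{eq:sym}.

\begin{lemma}[Uniqueness of the label]\label{lem:unique}
There is a $\delta>0$, not depending on $L$ or $\tau$, with the following property. If $(Q,a,g)$ and $(Q',a',g')$ are admissible for the same output and $Q\in\cA$, then $a_i=a'_i$.
\end{lemma}

\begin{lemma}[One bit]\label{lem:bit}
Take $\delta$ from Lemma~\ref{lem:unique}, $L\ge32k/\delta^2$ and $\tau\ge8/\delta^2$. For every bit $b$, every $Q\in\cB$ with $i\notin Q$ and every $\bx_Q$, the following holds with probability at least $3/4$: the output is $b$ if $Q\in\cA$, and it is $b$ or $\bot$ otherwise.
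\end{lemma}

Both lemmas are proved in Appendix~\ref{app:bit}. Appendix~\ref{app:ach} builds the two-phase code, shrinks its seeds, and removes the seeds of the users in $D$.

\appendix

\section{Proof of the converse of Theorem~\ref{thm:main} and of Theorem~\ref{thm:seeds}(b)}\label{app:conv}

Write $P=P_D$ and $S=S_D$. Let $\Pi$ be the compact set of product distributions $p=\prod_jp_j$ on $\cX_{[k]}$ in which $p_j$ is a point mass for each $j\in P$. For a pair $(Q,T)$ as in \eqref{eq:rate}, put $G=(Q\cup T)^c$ and
\[
F_{Q,T}(p)=\min_{q\in\Delta(\cX_Q)}I(X_T;Y|X_G),\qquad (X_Q,X_{Q^c})\sim q\times\prod_{j\notin Q}p_j .
\]
The vector $F(p)=(F_{Q,T}(p))_{Q,T}$ is continuous in $p$, so the convex hull $\cI$ of $F(\Pi)$ is compact. The minimum in \eqref{eq:rate} can be taken separately for each $u$. Hence $\cI$ is exactly the set of possible vectors of right-hand sides in \eqref{eq:rate}. In particular, $\cR(P,S)$ is compact and convex, and by Carath\'eodory's theorem $U$ needs at most one more value than there are constraints.

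\begin{proof}[Proof (Converse of Theorem~\ref{thm:main})]
Let $R$ be achievable. For large $n$ we have $P_e<1/4$, so $N_j=1$ for $j\notin S$. Thus $R_j=0$ for these users. Let $p^{(t)}$ be the law of the inputs at time $t$ when all users are honest. It is a product distribution. The users in $P$ are deterministic and have one message, so $p^{(t)}\in\Pi$.

Fix $(Q,T)$. Let the users in $Q$ draw their inputs independently over time, using at time $t$ a minimizer in $F_{Q,T}(p^{(t)})$. The channel from $X_{Q^c}$ to $Y$ is then memoryless. By Fano's inequality and the independence of $M_T$ and $\bX_G$,
\[
(1-P_e)\sum_{j\in T}\log N_j-1\le I(M_T;\bY)\le I(\bX_T;\bY|\bX_G)\le\sum_{t=1}^nI(X_{T,t};Y_t|X_{G,t})=\sum_{t=1}^nF_{Q,T}(p^{(t)}).
\]
The vector $\frac1n\sum_tF(p^{(t)})$ lies in $\cI$. Passing to a convergent subsequence gives $R\in\cR(P,S)$. As this region is closed, $\cC_D\subseteq\cR(P,S)$.
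\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seeds}(b)]
Suppose that each user in $D$ has a seed with at most $K$ values. Fix each of these seeds at its most likely value. This conditions on an event of probability at least $K^{-k}$, so it gives a $D$-code with average error at most $K^kP_e$. If $K$ is bounded and $P_e\to0$, this also tends to zero.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:unique} and~\ref{lem:bit}}\label{app:bit}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Take any $Q,Q',T,q,q'$ of the form allowed in Definition~\ref{def:sym}. View the two sides of \eqref{eq:sym} as vectors in $\mathbb{R}^{\cY}$. Consider the root mean square of their distance when $(x,\tx)$ is uniform among the pairs that agree outside $T$. This quantity is continuous in $(q,q')$, and it never vanishes because user $i$ is not $P$-symmetrizable. The pairs $(q,q')$ form a compact set and there are finitely many triples $(Q,Q',T)$. So the quantity is always at least some $\zeta>0$. Put $c=|\cX_{[k]}|^{1/2}$ and $\delta=\zeta/(3+2c)$.

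Suppose that $e=(Q,a,g)$ and $e'=(Q',a',g')$ are admissible, $Q\in\cA$, and $a_i\ne a'_i$. Let
\[
T=\{j\notin Q\cup Q':\ a_j\ne a'_j\}.
\]
Then $i\in T$. Also $T\cap P=\emptyset$, because a user in $P$ has only one label. Define
\[
\alpha_j=\begin{cases}a_j&j\notin Q,\\ a'_j&j\in Q\setminus Q',\\ 1&j\in Q\cap Q',\end{cases}
\qquad x_j=\omega_{j,\alpha_j},\qquad
\tx_j=\begin{cases}\omega_{j,a'_j}&j\in T,\\ x_j&j\notin T.\end{cases}
\]
Let $J=\{(j,\alpha_j):j\in[k]\}\cup\{(j,a'_j):j\in T\}$. This set has $k+|T|\le2k$ elements. Knowing $\omega_J$ is the same as knowing $(x,\tx)$, and $(x,\tx)$ is uniform among the pairs that agree outside $T$. The honest inputs in $V_e(\omega)$ are $x_{Q^c}$, and those in $V_{e'}(\omega)$ are $\tx_{(Q')^c}$.

Consider the following two subsets of $J$:
\[
H=\{(j,a_j):j\notin Q\cup P\},\qquad H'=\{(j,a'_j):j\notin Q'\cup P\}.
\]
The coordinates in $J\setminus H$ are exactly $(\tx_T,x_{Q\cup P})$, and those in $J\setminus H'$ are exactly $(x_T,x_{Q'\cup P})$. Hence
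\[
q=\E[g\,|\,\omega_{J\setminus H}]\qquad\text{and}\qquad q'=\E[g'\,|\,\omega_{J\setminus H'}]
\]
are conditional distributions of the form allowed in Definition~\ref{def:sym}. Let $\Phi(\omega)$ and $\Phi'(\omega)$ be the left and right sides of \eqref{eq:sym} for this choice. By the definition of $\zeta$, we have $\|\Phi-\Phi'\|\ge\zeta$.

Since $|J|\le2k$, condition (b) gives
\[
\big\|\E[g|\omega_J]-q\big\|^2=\sum_{A\subseteq J,\ A\cap H\ne\emptyset}\|g^A\|^2\le\sum_{\lambda\in H}\Inf_\lambda(g)\le\delta^2 .
\]
The vector $x_{Q^c}$ is a function of $\omega_J$, so
\[
\E[V_e|\omega_J]-\Phi=\sum_{s\in\cX_Q}v(s)\,W(\cdot|s,x_{Q^c}),\qquad\text{where }v=\E[g|\omega_J]-q .
\]
The right side has Euclidean norm at most $\sum_s|v(s)|\le c|v|$. Thus $\|\E[V_e|\omega_J]-\Phi\|\le c\delta$. In the same way, $\|\E[V_{e'}|\omega_J]-\Phi'\|\le c\delta$. Condition (a) gives $\|V_e-V_{e'}\|\le2\delta$, and conditional expectation does not increase the norm. Therefore $\|\Phi-\Phi'\|\le(2+2c)\delta<\zeta$, a contradiction.
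\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bit}]
Let $g(\cdot|\omega)$ be the empirical distribution of the $\tau$ letters of $\bx_Q$ at the times $(\omega,t)$. Let $a$ be the labels drawn by the honest users, and let $e=(Q,a,g)$. The map $g$ does not depend on $a$.

Given $a$, the vector $\hat V(\omega)$ is an average of $\tau$ independent unit vectors, and its mean is $V_e(\omega)$. So $\E\|\hat V-V_e\|^2\le1/\tau$. By Markov's inequality, (a) fails with probability at most $1/(\tau\delta^2)\le1/8$.

A user outside $P$ draws any given label with probability at most $2/L$. By \eqref{eq:total}, the sum in (b) has expectation at most $4k/L$. So (b) fails with probability at most $4k/(L\delta^2)\le1/8$.

Thus $e$ is admissible with probability at least $3/4$. In that case, by Lemma~\ref{lem:unique}, every admissible explanation whose set lies in $\cA$ gives user $i$ its true label, and the output is $b$ or $\bot$. If moreover $Q\in\cA$, then $e$ itself is such an explanation, and the output is $b$.
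\end{proof}

\section{Proof of the achievability of Theorem~\ref{thm:main} and of Theorem~\ref{thm:seeds}(a)}\label{app:ach}

Again write $P=P_D$ and $S=S_D$. If $S=\emptyset$, the region is $\{0\}$ and there is nothing to prove, so let $S\ne\emptyset$. Call $R$ \emph{strict} if $R_j>0$ for $j\in S$, $R_j=0$ for $j\notin S$, and some distribution allowed in $\cR(P,S)$ makes all the inequalities \eqref{eq:rate} strict.

\begin{lemma}\label{lem:dense}
The strict tuples are dense in $\cR(P,S)$.
\end{lemma}
\begin{proof}
Let $U=X_P$, and let all inputs be uniform and independent. Suppose that the right side of \eqref{eq:rate} vanishes for some $(Q,T)$. Then there is a $q(s|x_P)$ for which $\sum_sq(s|x_P)W(y|s,x_{Q^c})$ does not depend on $x_T$, whatever the other symbols are. So \eqref{eq:sym} holds with $Q'=Q$ and $q'=q$. This is impossible because $T\subseteq S$. Hence all the right sides are positive, and there is a strict tuple $R^\circ$. Since $\cI$ is convex, $(1-\theta)R+\theta R^\circ$ is strict for all $R\in\cR(P,S)$ and $0<\theta\le1$.
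\end{proof}

We use Hoeffding's inequality~\cite{Hoeffding63}: the average of $K$ independent $[0,1]$-valued variables exceeds its mean by $t$ or more with probability at most $e^{-2Kt^2}$. The next lemma is the elimination technique~\cite{Ahlswede78,Jahn81} in the form we need.

\begin{lemma}[Sampling]\label{lem:sample}
Fix $C>0$ and let $n$ be large. Let $\xi_1,\ldots,\xi_K$ be independent, with $K\ge n^2$. For each $\sigma$ in a set of size at most $2^{Cn}$, let $h_{\sigma,1},\ldots,h_{\sigma,K}$ be $[0,1]$-valued functions. Then there are values $z_1,\ldots,z_K$ such that, for all $\sigma$,
\[
\frac1K\sum_{\kappa=1}^Kh_{\sigma,\kappa}(z_\kappa)\le\frac1K\sum_{\kappa=1}^K\E\,h_{\sigma,\kappa}(\xi_\kappa)+n^{-1/3}.
\]
\end{lemma}
\begin{proof}
For random values $z_\kappa=\xi_\kappa$, some inequality fails with probability at most $2^{Cn}e^{-2n^{4/3}}<1$.
\end{proof}

From now on, $R$ is strict. In Lemmas~\ref{lem:list}--\ref{lem:reuse}, the users in $P$ are deterministic, and all other seeds are uniform on finite sets.

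\begin{lemma}[List code]\label{lem:list}
There are encoders of length $n$ with $N_j=\lfloor2^{nR_j}\rfloor$, and lists $\cL_j(\by)\subseteq[N_j]$ of size at most $2^kn^{2k}$ for every $\by$, with the following property. Uniformly over $Q\in\cA$, $\bx_Q$ and the messages, the probability that $m_j\notin\cL_j(\bY)$ for some $j\notin Q$ tends to zero.
\end{lemma}
\begin{proof}
Take a distribution under which every inequality in \eqref{eq:rate} has slack at least $2\gamma>0$. Fix sequences $\bu$ whose types tend to $p(u)$. Draw a codebook for each user, with all letters independent and the letter at time $t$ drawn from $p(x_j|u_t)$. For $j\in P$, this codebook is a single fixed word.

For $Q\in\cA$, let $\cP_Q$ be the set of laws of $(U,X_{Q^c},Y)$ that arise in \eqref{eq:rate} as $q$ varies. By uniform continuity, there is an $\eta>0$ such that every law $\pi$ within $\ell_1$-distance $\eta$ of $\cP_Q$ satisfies
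\[
I_\pi(X_T;Y|X_G,U)\ge\sum_{j\in T}R_j+\gamma\qquad\text{for all non-empty }T\subseteq S\setminus Q,
\]
where $G=(Q\cup T)^c$. Say that a message tuple of the users in $Q^c$ \emph{fits} if the joint type of $\bu$, its codewords and $\by$ is within $\eta$ of $\cP_Q$. Let $\psi_Q$ be the decoder that knows the codebooks and outputs the unique tuple that fits, if there is one.

Fix $Q$, $\bx_Q$ and the messages. For the true tuple, the triples $(u_t,X_{Q^c,t},Y_t)$ are independent over $t$. Their expected type is the law in \eqref{eq:rate}, with $p(u)$ replaced by the type of $\bu$ and with $q$ the conditional type of $\bx_Q$ given $\bu$. Each entry of the type has variance at most $1/n$. By Chebyshev's inequality, the true tuple fits with probability $1-o(1)$, uniformly in $\bx_Q$.

Consider a tuple that differs from the true one exactly on $T$. Then $\emptyset\ne T\subseteq S\setminus Q$, and its codewords on $T$ are independent of $(\bX_G,\bY)$. Given $(\bX_G,\bY)$, at most $2^{nH_\pi(X_T|U,X_G,Y)}$ values of these codewords produce a given joint type $\pi$. Each such value has probability at most $2^{-nH_\pi(X_T|U)}$. So $\pi$ occurs with probability at most $2^{-nI_\pi(X_T;Y|X_G,U)}$. There are polynomially many types, and at most $2^{n\sum_{j\in T}R_j}$ such tuples. Hence some wrong tuple fits with probability at most $\mathrm{poly}(n)\,2^{-n\gamma}$. The error probability of $\psi_Q$ therefore tends to zero, uniformly in $\bx_Q$ and the messages.

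Now apply Lemma~\ref{lem:sample} to the users $j\notin P$, one after another. Let the $\xi_\kappa$ be $n^2$ independent copies of the codebook of user $j$. Let $\sigma$ range over the triples $(Q,\bx_Q,m_{Q^c})$, and let $h_{\sigma,\kappa}$ be the error probability of $\psi_Q$ given that codebook. We may then replace the random codebook of user $j$ by a uniform choice among $n^2$ fixed codebooks, and this choice is its seed. In total, the error probabilities grow by at most $kn^{-1/3}$.

Finally, the receiver runs $\psi_Q$ for all $Q\in\cA$ and all values of the seeds. It puts every resulting estimate of $m_j$ into $\cL_j(\by)$. There are at most $2^kn^{2k}$ runs, and one of them uses the true set and the true seeds.
\end{proof}

\begin{lemma}[Two-phase code]\label{lem:twophase}
There are codes of length $n+O(\log^2n)$ with $N_j=\lfloor2^{nR_j}\rfloor$ and $\Pmax\to0$.
\end{lemma}
\begin{proof}
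The first phase uses the encoders of Lemma~\ref{lem:list}. Let $\mathbb{F}$ be the field with $2^B$ elements, where $B=\lceil(2k+2)\log n\rceil$. For a message $m$, let $\chi_m$ be the polynomial over $\mathbb{F}$ whose coefficients are the binary digits of $m-1$. Distinct messages give distinct polynomials of degree $O(n)$.

Each user $i\in S$ draws $\rho_i$ uniformly from $\mathbb{F}$ and forms the $2B$-bit \emph{tag} $(\rho_i,\chi_{m_i}(\rho_i))$. In the second phase, the users in $S$ take turns sending their tags. Each bit of user $i$ is sent $\nu=\lceil\log n\rceil$ times with the one-bit code of Lemma~\ref{lem:bit} for that user. All users take part as in Definition~\ref{def:enc}, with fresh labels each time. The one-bit codes have fixed lengths, so this phase has length $O(\log^2n)$.

The receiver reads a bit as $b$ if more than half of its $\nu$ outputs are $b$. If neither value has such a majority, it reads $\bot$. For $i\in S$, suppose that all bits of the tag are read and give $(\rho,v)$. The receiver then outputs the first $m\in\cL_i$ with $\chi_m(\rho)=v$. If some bit is $\bot$, or if there is no such $m$, it outputs $\bot$. For $i\notin S$ it outputs $1$.

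Fix $Q\in\cB$, the attack and the messages. We consider three bad events.
\begin{enumerate}[label=(\roman*)]
\item For some tag bit of an honest user, the conclusion of Lemma~\ref{lem:bit} fails in at least half of the $\nu$ repetitions. Given the tags, the repetitions are independent. By Hoeffding's inequality, this event has probability at most $2kBe^{-\nu/8}\to0$.
\item For some honest $i\in S$, the list $\cL_i$ contains an $m\ne m_i$ with $\chi_m(\rho_i)=\chi_{m_i}(\rho_i)$. The list depends only on the first phase, so it is independent of $\rho_i$. Its size is at most $2^kn^{2k}$ under any attack. So this event has probability $O(n^{2k+1}2^{-B})=O(1/n)$.
\item $Q\in\cA$, and $m_i\notin\cL_i$ for some honest $i$. By Lemma~\ref{lem:list}, this has vanishing probability.
\end{enumerate}
Suppose that none of these occurs. If $Q\in\cA$, each honest tag is read correctly and singles out the true message. If $Q\in\cB\setminus\cA$, each honest tag is either read correctly or contains $\bot$, so the output is the true message or $\bot$.
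\end{proof}

Next we shrink the seeds by reusing them. The fact that bounded \emph{shared} randomness suffices for a fixed error probability was shown for point-to-point channels by Boche and N\"otzel~\cite{BN14}.

\begin{lemma}[Bounded seeds]\label{lem:reuse}
For every $\epsilon>0$ there is a $K$ such that, for all large $n$, there is a code of length $n$ with $N_j=\lfloor2^{nR_j}\rfloor$, seeds of at most $K$ values, and $\Pmax\le\epsilon$.
\end{lemma}
\begin{proof}
Choose $\theta>0$ such that $(1+\theta)R$ is strict. We may assume that $(1-2\epsilon)(1+\theta)>1$. Lemma~\ref{lem:twophase}, applied to $(1+\theta)R$, gives an \emph{inner} code of some fixed length $\ell$ with maximal error at most $\epsilon^2$, whose message sizes $N'_j$ satisfy
\[
(1-2\epsilon)\log N'_j-1>\ell R_j\qquad(j\in S).
\]
Let $K$ be the size of its largest seed, and let $w=\lfloor n/\ell\rfloor$. A Hamming ball of radius $2\epsilon w$ in $[N'_j]^w$ has at most $2^w(N'_j)^{2\epsilon w}$ points. Greedy selection therefore gives an \emph{outer} code in $[N'_j]^w$ with minimum distance greater than $2\epsilon w$ and at least $2^{w((1-2\epsilon)\log N'_j-1)}$ words. For large $n$, this exceeds $2^{nR_j}$.

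Each user $j\in S$ maps its message to an outer codeword. The $w$ symbols are sent in $w$ blocks of the inner code, and \emph{every user keeps the same seed in all blocks}. The remaining channel uses carry fixed symbols. For $j\in S$, the receiver outputs the outer codeword that agrees with the inner decisions in at least $(1-\epsilon)w$ places, or $\bot$ if there is none. There is at most one such word.

Fix $Q$, the attack and the messages. In each block, an inner error has probability at most $\epsilon^2$. By Markov's inequality, with probability at least $1-\epsilon$ at most $\epsilon w$ blocks have an inner error. Assume that this holds. If $Q\in\cA$, the true word of each honest user is output. If $Q\in\cB\setminus\cA$, any word that is output for an honest user agrees with its true word in at least $(1-2\epsilon)w$ places, and hence equals it.
\end{proof}

\begin{proof}[Proof (Achievability of Theorem~\ref{thm:main}, and Theorem~\ref{thm:seeds}(a))]
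Let $K(n)\to\infty$. Apply Lemma~\ref{lem:reuse} with $\epsilon=\epsilon_n$ tending to zero so slowly that the lemma applies at length $n$ and its $K$ is at most $K(n)$. This gives codes of rate $R$ with $\Pmax\to0$ and uniform seeds of at most $K(n)$ values, in which the users in $P$ are deterministic. For $D=\emptyset$, these are the required codes.

For general $D$, it remains to remove the seeds of the users $j\in D\setminus P$. These users lie in $S$, so $N_j\ge n^2$ for large $n$. We treat them one after another with Lemma~\ref{lem:sample}. For each message $m\in[N_j]$, let $\xi_m$ be an independent copy of $Z_j$. Let $\sigma$ range over the pairs $(Q,\bx_Q)$. Let $h_{\sigma,m}(z)$ be the probability of an error given $M_j=m$ and $Z_j=z$. The lemma provides values $z_m$, and we use the deterministic encoder $m\mapsto f_j(m,z_m)$. This raises $P_e$ by at most $n^{-1/3}$. After at most $k$ such steps we have $D$-codes with $P_e\to0$.

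So every strict tuple is achievable, with seeds as in Theorem~\ref{thm:seeds}(a). By Lemma~\ref{lem:dense}, $\cR(P,S)\subseteq\cC_D$, and this region contains a point at which all active users have positive rates.
\end{proof}

\end{document}
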